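# Large axisymmetric Navier–Stokes flows in cusps of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that axisymmetric Navier–Stokes flows with arbitrarily large swirl are unique and bounded for all time in two classes of domains that touch the axis. With the slip condition, this holds in smooth cusps of thickness $h(r)$ as soon as $\liminf_{r\to0}h(r)/r=0$, in particular for $h=r^\beta$ with any $\beta>1$. In a thin conical domain, the swirl may be of the order of the inverse of the opening angle. For $\beta>3/2$ we also treat Zhang's terraced domains and, with the no-slip condition, cusps with no boundary regularity.

## 1. Results

Let $\Sigma$ be a bounded domain in the half-plane $\{(r,z):r>0\}$, and let $D$ be its solid of revolution. We study axisymmetric solutions of
$$v_t+v\cdot\nabla v+\nabla P=\Delta v,\qquad \operatorname{div}v=0\quad\text{in }D.$$
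The boundary condition is either *no-slip*, $v=0$, or *slip*,
$$v\cdot n=0,\qquad (Sv\,n)_{\tan}=0,\qquad\text{where } Sv=\tfrac12(\nabla v+\nabla v^T).$$
Write $v=b+v_\theta e_\theta$, with meridional part $b=v_re_r+v_ze_z$, and set
$$\Gamma=rv_\theta,\qquad \sigma=v_\theta/r,\qquad \omega_\theta=\partial_zv_r-\partial_rv_z,\qquad \Omega=\omega_\theta/r.$$
All fields are axisymmetric. The space $H$ is the $L^2$ closure of the divergence-free $C_c^\infty$ fields. Weak solutions are Leray–Hopf solutions, as defined in §2.

### Previous results

If $\overline D$ misses the axis, solutions are regular [La]. For domains that touch the axis at a point, the best results I know are the following.

- Zhang [Z] considers the terraced domain $\mathcal T_\beta$ obtained by joining the rectangles $S_j=(2^{-j},2^{1-j})\times(0,2^{\beta(1-j)})$, $j\ge1$. His theorem states that for $1<\beta\le1.1$, the slip condition and a class of $C^2$ data, some finite-energy solution is bounded on every finite time interval. He asks what happens for $\beta=1$.
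- Li, Pan, Yang, Zeng, Zhang and Zhao [LP] treat the conical domains
$$\{r^2+z^2<1,\ -r\tan\alpha_1<z<r\tan\alpha_2\}\tag{1.1}$$
with $\alpha_1=\alpha_2\le\pi/6$. They assume the Navier–Hodge–Lions condition, a parity condition and $\|\Gamma_0\|_\infty\le1/100$.
- Li, Yang and Zhang [LYZ] treat (1.1) with $\alpha_i\le\pi/6$ and the slip condition. They assume that $\int\Gamma_0=0$ and that $\|\Gamma_0\|_\infty$ is below an absolute constant.

### New results

Call $\Sigma$ a **funnel** if it has the following three properties.

1. Its boundary is a Jordan curve that meets the axis only at the origin.
2. Away from the origin, the boundary is smooth except for finitely many corners with angles in $(0,\pi/2]$.
3. For some $r_0>0$ we have $\Sigma\cap\{r<2r_0\}=\{g_-(r)<z<g_+(r)\}$, where $g_\pm$ are smooth on $(0,2r_0]$ and
$$g_\pm(0+)=0,\qquad h:=g_+-g_->0,\qquad 0\le\pm g_\pm'\le\tfrac14,\qquad h|g_\pm''|\le\tfrac14 .$$

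Its *aperture* is $a(\Sigma)=\liminf_{r\to0}h(r)/r$.

**Theorem 1.** For every funnel there is $c_\Sigma>0$ with the following property. Let $v_0\in H$ satisfy $\Omega_0,\sigma_0\in L^\infty$ and
$$a(\Sigma)\,\|\Gamma_0\|_\infty\le c_\Sigma .\tag{1.2}$$
Then the slip problem has exactly one weak solution. It satisfies
$$\sup_{t\ge0}\big(\|v(t)\|_\infty+\|\sigma(t)\|_\infty+\|\Omega(t)\|_\infty\big)<\infty,$$
and it converges exponentially in $L^2$ to a rigid rotation. **If $a(\Sigma)=0$, there is no restriction on the size of the data.**

Since $|\sigma|\le|\nabla v|$ and $|\Omega|\le|\nabla\operatorname{curl}v|$, the regularity hypothesis holds for all $v_0\in H\cap W^{2,\infty}$. The following funnels have $a(\Sigma)=0$.

- The domain $\{0<r<1,\ 0<z<r^\beta\}$, for **every** $\beta>1$.
- The domain $\mathcal T_\beta$, for every $\beta>1$, after smoothing. Each step near the tip is replaced by a ramp whose width is a fixed large multiple of its height, and the remaining re-entrant corners are rounded.
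- Funnels with $g_-=0$ and $g_+=r/\log(1/r)$ or $g_+=e^{-1/r}$.
- A funnel with $g_-=0$ and $g_+=\frac r{10}(1+\sin\log s+2/s)$, where $s=\log(1/r)$. Here $\limsup h/r=1/5$, so the domain looks like a fixed cone along a sequence of scales.

**Corollary 2.** There is an absolute constant $c>0$ such that, in the domain (1.1) with $0\le\tan\alpha_i\le1/4$, Theorem 1 applies whenever $\|\Gamma_0\|_\infty\le c/(\alpha_1+\alpha_2)$.

For these angles, the condition $\int\Gamma_0=0$ of [LYZ] is removed, and the permitted swirl tends to infinity as the angle closes.

**Theorem 3.** Let $\beta>3/2$. Assume one of the following:

(i) $\Sigma=\mathcal T_\beta$, with the slip condition;

(ii) $\Sigma$ is any simply connected domain contained in $\{0<r<1,\ |z|<C_*r^\beta\}$, with the no-slip condition.

Then every $v_0\in H$ has a weak solution such that, for all $\tau>0$,
$$\sup_{t\ge\tau}\|v(t)\|_\infty\le C(\Sigma,\tau,\|v_0\|_{L^2}).$$
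If $v_0$ is regular in the sense of §2, this solution is bounded on $D\times[0,\infty)$ and is the only weak solution. Regular data include the $C_c^\infty$ fields and, in case (i), the $C^2$ class of [Z].

I know of no earlier large-data result for the no-slip condition in a domain touching the axis.

### Scope

I do not treat arbitrary swirl in a fixed cone, and Corollary 2 does not reach the angle $\pi/6$. I also do not treat the unsmoothed terraces with $1<\beta\le3/2$, which include the domains of [Z]. Section 5 shows that their re-entrant corners obstruct the vorticity method: Proposition 2.2 of [Z], on which the proof there rests, fails for an explicit smooth datum. No result of [Z] is used below.

## 2. Preliminaries

Integrals use $dx=r\,dr\,dz$ unless another measure is displayed, and $\|\cdot\|$ is the $L^2$ norm.

For the slip problem, $V$ consists of the divergence-free $H^1$ fields tangent to the boundary. For the no-slip problem, $V$ is the $H^1$ closure of the divergence-free $C_c^\infty$ fields. A *weak solution* is a field $v\in C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ with $v(0)=v_0$ that satisfies
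$$\tfrac d{dt}(v,\phi)+2(Sv,S\phi)+(v\cdot\nabla v,\phi)=0\qquad(\phi\in V\cap L^\infty)\tag{2.1}$$
and $\|v(t)\|^2+4\int_0^t\|Sv\|^2\le\|v_0\|^2$.

In the slip cases, put $\Sigma_m=\Sigma\cap\{r>2^{-m}\}$ for large $m$. In the no-slip case, let $\Sigma_m$ be an exhaustion of $\Sigma$ by smooth simply connected domains. Let $H_m,V_m$ be the corresponding spaces, and let $A_m$ be the operator of the form $2(Sv,S\phi)$. We call $v_0$ *regular* if it is an $L^2$ limit of fields $v_0^m\in\operatorname{Dom}A_m$ with $\|A_mv_0^m\|+\|v^m_0\|_\infty$ bounded.

**Identities.** Each meridional field has a stream function $\psi$ that vanishes on the boundary:
$$b=\frac{-\psi_ze_r+\psi_re_z}{r},\qquad -\mathcal L\psi=r^2\Omega,\qquad \mathcal L=\partial_r^2-\frac1r\partial_r+\partial_z^2 .$$
Hence $v_r$ has mean zero on vertical sections, a fact also exploited in [Z]. We have
$$|\nabla v|^2=|\nabla b|^2+|\nabla v_\theta|^2+\sigma^2,\qquad 2|Sv|^2=2|Sb|^2+r^2|\nabla\sigma|^2.$$
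Let $\kappa$ be the curvature of $\partial\Sigma_m$, positive on convex parts. The usual integration by parts for tangent fields [G, §3.1] gives
$$2\|Sb\|^2=\|\nabla b\|^2-\int_\partial\kappa|b|^2=\|\omega_\theta\|^2-2\int_\partial\kappa|b|^2 .\tag{2.2}$$
Corners contribute nothing, because $b\in H^1$ and points have zero capacity in the plane.

**Hardy and Korn inequalities.** In the slip cases, $n_r\le0$ on $\partial\Sigma_m\cap\{r<2r_0\}$, where $r_0=1/2$ for $\mathcal T_\beta$. If $f=0$ for $r\ge r_0$, it follows that $\int\partial_r(r^2f^2)\,dr\,dz\le0$. Therefore
$$\|f\|\le\|r\,\partial_rf\|.\tag{2.3}$$
In all cases we have, uniformly in $m$,
$$\|\nabla v\|^2\le C(\|Sv\|^2+\|v\|^2).\tag{2.4}$$
For no-slip this is classical. For slip, the swirl part follows from (2.3) and a cutoff, and the meridional part follows from (2.2). Indeed, on the graphs of a funnel $|\kappa||b|^2ds=|g_\pm''|v_r^2\,dr$, and the zero mean gives $v_r^2\le\frac h3\int|\partial_zv_r|^2dz$. So the two graphs contribute at most $\frac16\|\nabla b\|^2$. The trace inequality handles the rest of the boundary.

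The fields that vanish near the axis are dense in $V$. To see this, cut off $\psi$ and $v_\theta$; the errors tend to zero because $|v|/r+|\psi|/r^3\in L^2$. For $b$ and $\psi$ this integrability is the vertical Poincaré inequality, using $v_z=g_-'v_r$ on the lower boundary. Thus (2.4) also holds in $V$.

**Approximate solutions.** On $\Sigma_m$ the planar Ladyzhenskaya inequality holds. Let $v_0^m\in\operatorname{Dom}A_m\cap L^\infty$. The two-dimensional Galerkin argument ([La], [T, Ch. III, §3]), with $v_0^m$ as the first basis vector, gives a global solution. On bounded time intervals it has $v\in L^\infty V_m$ and $v_t\in L^\infty H_m\cap L^2V_m$. It satisfies the energy equality, (2.1) for all $\phi\in V_m$, and
$$\tfrac12\tfrac d{dt}\|v_t\|^2+2\|Sv_t\|^2=-(v_t\cdot\nabla v,v_t).\tag{2.5}$$
The swirl equation is
$$(\Gamma_t+b\cdot\nabla\Gamma,\varphi)+\int r^2\nabla\sigma\cdot\nabla\varphi=0\qquad(\varphi\in H^1).\tag{2.6}$$
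Equivalently,
$$\sigma_t+b\cdot\nabla\sigma+\frac{2v_r}r\sigma=\Big(\Delta+\frac2r\partial_r\Big)\sigma,\qquad\partial_n\sigma=0.\tag{2.7}$$
Once $b$ is bounded, the maximum principle bounds $\sigma$ on bounded time intervals, for fixed $m$. This justifies the tests with powers of the swirl below.

**Lemma 4.** Suppose that $v_0^m\to v_0$ in $L^2$ and that, for every $\tau>0$, the solutions $v^m$ are uniformly bounded for $t\ge\tau$. Then a subsequence converges to a weak solution $v$. If the bound also holds for $\tau=0$, then $v$ is the only weak solution.

*Proof.* Extend $v^m$ by zero, so that $v^m(t)\in H$. By the energy equality and (2.4), $(v^m(t),\phi)$ is equicontinuous in $t$ for each divergence-free $\phi\in C_c^\infty$. Hence a subsequence converges in $C_w([0,T];H)$ for every $T$. The $L^2H^1$ bound makes the convergence strong in $L^2$ on compact sets.

We can therefore pass to the limit in (2.1) for $\phi\in V$ vanishing near the axis (compactly supported, in the no-slip case). Since $v$ is bounded for $t\ge\tau$, (2.1) extends to all $\phi\in V$. The energy inequality follows by lower semicontinuity.

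Now let $v$ be bounded, let $u$ be another weak solution, and put $w=u-v$. Time mollifications of $v$ lie in $V\cap L^\infty$, so Serrin's weak–strong argument [S] gives
$$\|w(t)\|^2+4\int_0^t\|Sw\|^2\le2\int_0^t|(w\cdot\nabla w,v)|\le2\|v\|_\infty\int_0^t\|w\|\|\nabla w\|.$$
The trilinear integrations by parts are justified by a cutoff at $r\sim\delta$. The error is at most $C\|v\|_\infty^2\int_{r<2\delta}(|u|+|v|)/r$, which tends to zero because $1/r\in L^2(D)$. Now (2.4) and Gronwall's inequality give $w=0$. ∎

Below, $E=\|v_0\|+1$ bounds $\|v^m(t)\|$. We work on $\Sigma_m$ and usually omit the index $m$.

## 3. Proof of Theorem 1

We close a loop at a single scale $\ell$. A bound on $\Omega$ makes $\psi/r$ small for $r\le\ell$. This makes the swirl decay there, which in turn improves the bound on $\Omega$.

### 3.1. The boundary condition for the vorticity

All angles of $\Sigma_m$ are less than $2\pi/3$. Hence $\mathcal L:W^{2,p}\cap H_0^1\to L^p$ is an isomorphism for $p=2$ and $p=4$ [G, Chs. 4–5].

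Suppose that $2(Sb,Sc)=(f,c)$ for all meridional $c\in V_m$, where $f\in L^p$ and $p\le2$ is close to $2$. Let $\mathbf t=e_\theta\times n$. The two tangents at a corner are independent, so there is a Lipschitz field $k$ with $k\cdot\mathbf t=\kappa$. Thus $2\kappa\,b\cdot\mathbf t=2k\cdot b$ is the trace of an $H^1$ function.

By the Lax–Milgram lemma and Meyers' perturbation theorem, there is $\xi\in W^{1,p}$ with this trace such that
$$(\operatorname{curl}(\xi e_\theta)-f,\operatorname{curl}(\zeta e_\theta))=0\qquad(\zeta\in W_0^{1,p'}).$$
Every meridional $c\in V_m$ has the form $\operatorname{curl}(\zeta e_\theta)$ with such a $\zeta$. Green's formula and (2.2) give
$$(\xi,\omega_\theta[c])=(f,c)+2\int_\partial\kappa\,b\cdot c=(\omega_\theta[b],\omega_\theta[c]).$$
Since $\omega_\theta[c]$ ranges over all of $L^2$, we conclude that $\omega_\theta[b]=\xi$.

Apply this with $f$ the meridional part of $-v_t-v\cdot\nabla v$. Taking $p<2$ first gives $\omega_\theta\in L^4$, so $b\in W^{1,4}\subset L^\infty$. We may then take $p=2$. Consequently $b$ is continuous on $\overline\Sigma_m\times[0,T]$, $\Omega\in L^\infty H^1$, $\Omega_t\in L^2L^2$, and
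$$\Omega_t+b\cdot\nabla\Omega=\Big(\Delta+\frac2r\partial_r\Big)\Omega+\partial_z(\sigma^2),\qquad |\Omega|=\frac{2|\kappa||b|}r\ \text{ on }\partial\Sigma_m .\tag{3.1}$$

From now on, constants do not depend on $m$ or on time.

### 3.2. Four estimates

The next lemma allows us to absorb the boundary values in (3.1). In smooth planar domains such an absorption is used in [CMR].

**Lemma 5.** There is $M_1=M_1(\Sigma,E)$ with the following property. If $b\in V_m$, $\|b\|\le E$, $M\ge M_1$ and $\|\Omega\|_\infty\le M$, then
$$|\psi|\le\tfrac14Mr^2h^2\ \ (r\le r_0),\qquad \frac{2|\kappa||b|}r\le\frac M2\ \text{ on }\partial\Sigma_m,\qquad \|b\|_\infty\le C_\Sigma M .$$

*Proof.* The local $W^{2,4}$ estimate and interpolation give, for every $\delta>0$,
$$\sup_{r\ge r_0}|b|\le\delta M+C_\delta E.$$
For large $M_1$, this proves the last two claims in $r\ge r_0$.

Put $Q=(g_+-z)(z-g_-)$. Since $h\le r/2$,
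$$Q_{zz}=-2,\qquad Q_r\le\frac h4\le\frac r8,\qquad Q_{rr}\le h\max|g_\pm''|-2g_+'g_-'\le\frac38 .$$
Therefore
$$\mathcal L(r^2Q)=r^2\Big(Q_{rr}+\frac3rQ_r+Q_{zz}\Big)\le-r^2.$$
On $r=r_0$, integration in $z$ gives $|\psi|\le CQ\sup_{r=r_0}|b|\le Mr^2Q$ if $M_1$ is large. By comparison, $|\psi|\le Mr^2Q$ for $r\le r_0$. This gives the first claim.

Since $Q$ vanishes on the two graphs, $|v_r|\le Mrh$ there. Hence $2|\kappa||b|/r\le2Mh|g_\pm''|\le M/2$. On the side $r=\varepsilon:=2^{-m}$ we have $\kappa=0$. This proves the second claim.

The function $\frac M8(r^2-\varepsilon^2)(4r_0^2-r^2)$ is also a barrier for $|\psi|$ in $r\le r_0$. The two barriers give $|\psi|\le CMrd$, where $d$ is the distance to $\partial\Sigma_m$. The interior gradient estimate on a ball of radius $d/2$ then gives $|\nabla\psi|\le CMr$. ∎

**Choice of data.** Choose $\sigma_0^m\in C_c^\infty(\Sigma_m)$ converging to $\sigma_0$ in $L^2$, with $\|\sigma_0^m\|_\infty\le\|\sigma_0\|_\infty$ and $\|\Gamma_0^m\|_\infty\le2\|\Gamma_0\|_\infty$.

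Let $\hat b^m$ be the projection of $b_0$ onto $H_m$. It has the same vorticity as $b_0$ in $\Sigma_m$. Put $b_0^m=(1+\delta_mA_m)^{-1}\hat b^m$, with $\delta_m$ so small that $b_0^m\to b_0$ in $L^2$. By §3.1, $b_0^m$ is bounded and $\Omega_0^m\in H^1$ satisfies the boundary condition in (3.1). Moreover,
$$\Omega_0^m-\delta_m\Big(\Delta+\frac2r\partial_r\Big)\Omega_0^m=\Omega_0.$$
The maximum principle and the second claim of Lemma 5 give
$$\|\Omega_0^m\|_\infty\le M_0:=\max(\|\Omega_0\|_\infty,M_1).\tag{3.2}$$

**Lemma 6.** There is $K=K(\Sigma)$ such that $|\Gamma|\le\gamma:=K\|\Gamma_0\|_\infty$ for all $t$.

*Proof.* In this proof, normalize the measure so that $|D|=1$. Testing (2.6) with increasing approximations of $\operatorname{sgn}\sigma$ shows that $\|\Gamma\|_1$ does not increase.

Let $p=2,4,8,\dots$ and $w=|\Gamma|^{p/2}$. Let $\chi(r)$ increase from $0$ at $r_0/2$ to $1$ at $r_0$, and put $U=\Sigma\cap\{r>r_0/2\}$. Test (2.6) with $\Gamma^{p-1}$, and use $n_r\le0$ where $\chi<1$:
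$$\frac d{dt}\|w\|^2+2\|\nabla w\|^2\le2(p-1)\int\partial_r(\chi w^2)\,dr\,dz\le\|\nabla w\|^2+Cp^2\|w\|_{L^2(U)}^2 .$$
By (2.3), $\|w\|^2\le C\|\nabla w\|^2+C\|w\|^2_{L^2(U)}$. The planar Nash inequality on $U$ reads
$$\|w\|_{L^2(U)}^2\le\delta\|\nabla w\|^2+C\delta^{-1}\|w\|_1^2\qquad(0<\delta\le1).\tag{3.3}$$
With $\delta=c/p^2$, these give $\frac d{dt}\|w\|^2+c\|w\|^2\le Cp^4\|w\|_1^2$. Thus $n_p=\sup_t\|\Gamma\|_p$ satisfies
$$n_p\le\max\big(2\|\Gamma_0\|_\infty,\ (Cp^4)^{1/p}n_{p/2}\big).$$
Iterating, as in the Moser–Alikakos method, proves the lemma. ∎

The next estimate is a localized, higher-power form of the estimate of $v_\theta/\sqrt r$ in [LZ].

**Lemma 7.** Let $\ell\le r_0$ be small, depending on $\Sigma$, and let $\ell^2\|\sigma_0\|_\infty\le\gamma$. Suppose that $|\psi|\le r/32$ for $r\le\ell$ and $t\le T$. Then, with an absolute constant $C$,
$$\|\sigma^2\|_2\le C\gamma^2\ell^{-5/2},\qquad\|\sigma^2\|_4\le C\gamma^2\ell^{-13/4}\qquad(t\le T).$$

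*Proof.* Let $\eta(r)$ decrease from $1$ at $\ell/2$ to $0$ at $\ell$, with $|\eta'|\le C/\ell$. Put
$$y=\sigma^8,\qquad Y=\|r\eta y\|^2,\qquad X=\|r\eta\nabla y\|,\qquad Z=\|r\eta'y\| .$$
By (2.3), $\|\eta y\|\le X+Z$.

Test (2.6) with $\eta^2\sigma^{15}$. With $q=\frac{15}8r\eta^2-\frac18r^2\eta\eta'$, the transport term is
$$\int q\,v_ry^2=2\int q\,\frac\psi r\,y\,\partial_zy .$$
Hence
$$\frac1{16}Y'+\frac{15}{64}X^2\le\frac14XZ+\frac{15}{128}(X+Z)X+\frac1{128}XZ .$$
Since $Y\le\ell^2(X+Z)^2$, Lemma 6 gives
$$Y'+c\ell^{-2}Y\le CZ^2\le C\gamma^{16}\ell^{-29}.$$
Also $Y(0)\le\gamma^{16}\ell^{-27}$. Therefore $Y\le C\gamma^{16}\ell^{-27}$, and
$$\int_{r<\ell/2}\sigma^8\le Y^{1/2}\Big(\int_{r<\ell}r^{-2}\Big)^{1/2}\le C\gamma^8\ell^{-13}.$$
Hölder's inequality then gives $\int_{r<\ell/2}\sigma^4\le C\gamma^4\ell^{-5}$. In $r\ge\ell/2$, both bounds follow from $|\sigma|\le\gamma/r^2$ when $\ell$ is small. ∎

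**Lemma 8.** Suppose that $|\Omega|\le k$ at $t=0$ and on $\partial\Sigma_m\times[0,T]$. Put $F_q=\sup_{t\le T}\|\sigma^2\|_q$. Then $|\Omega|\le k+CF_2^{1/3}F_4^{2/3}$ for $t\le T$, with an absolute constant $C$.

*Proof.* We use the De Giorgi–Stampacchia method. For $s\ge0$, let $\xi=(\Omega-k-s)_+\in H_0^1$ and $\mu(s)=\sup_{t\le T}|\{\xi>0\}|$. Test (3.1) with $\xi$. Both first-order terms integrate to zero, so
$$\frac d{dt}\|\xi\|^2+\|\nabla\xi\|^2\le\int_{\xi>0}\sigma^4\le F_q^2\mu(s)^{1-2/q}.$$
The Sobolev inequality in $\mathbb R^3$ gives $\|\xi\|^2\le C\mu(s)^{2/3}\|\nabla\xi\|^2$. Since $\xi(0)=0$, we obtain
$$(s'-s)^2\mu(s')\le\sup_t\|\xi\|^2\le CF_q^2\mu(s)^{5/3-2/q}\qquad(s'>s).$$

Take $q=2$. Then $\Phi(s)=s^6\mu(s)$ satisfies $\Phi(s)\le CF_2^2\Phi(s/2)^{2/3}$. As $\Phi$ is bounded on bounded intervals, $\mu(s)\le C(F_2/s)^6$.

Take $q=4$. The exponent is now $7/6>1$, so Stampacchia's iteration gives $\mu(s+d)=0$ for
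$$d=CF_4\,\mu(s)^{1/12}\le CF_4(F_2/s)^{1/2}.$$
Choose $s=F_2^{1/3}F_4^{2/3}$. The same argument applies to $-\Omega$. ∎

### 3.3. Closing the loop

Under their hypotheses, Lemmas 7 and 8 give $|\Omega|\le k+C_0\gamma^2\ell^{-3}$, with $C_0$ absolute. Put $c_\Sigma=(8K\sqrt{C_0})^{-1}$. By (1.2), there are arbitrarily small $\ell$ with
$$8C_0\gamma^2\big(h(\ell)/\ell\big)^2\le\tfrac14 .$$
Fix such an $\ell$, small enough for Lemma 7 and so small that
$$M:=\frac1{8\ell h(\ell)^2}\ge2M_0 .$$
Consider the two conditions
$$|\psi|\le\frac r{32}\ \text{ for }r\le\ell,\qquad \frac{2|\kappa||b|}r\le\frac M2\ \text{ on }\partial\Sigma_m .\tag{3.4}$$
By (3.2), Lemma 5 and the monotonicity of $h$, both hold strictly at $t=0$. If they hold on $[0,T]$, then on that interval
$$|\Omega|\le\frac M2+C_0\gamma^2\ell^{-3}=\frac M2+8C_0\gamma^2\Big(\frac{h(\ell)}\ell\Big)^2M\le\frac34M .$$
Lemma 5, applied with $3M/4$, now gives (3.4) with both right-hand sides multiplied by $3/4$. Since $b$ is continuous, (3.4) holds for all time. Thus $|\Omega|\le M$ and $|b|\le B:=C_\Sigma M$, uniformly in $m$ and $t$.

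To bound $\sigma$, put
$$\rho=\min\Big(r_0,\frac3{5B}\Big),\qquad K_1=\max(\|\sigma_0\|_\infty,\gamma\rho^{-2}),\qquad\bar\sigma=K_1\Big(2-\frac r\rho\Big).$$
In $r<\rho$ we have $\partial_n\bar\sigma\ge0$ on the boundary, and
$$-\Big(\Delta+\frac2r\partial_r\Big)\bar\sigma=\frac{3K_1}{\rho r}\ge\frac{5K_1B}r\ge\Big|b\cdot\nabla\bar\sigma+\frac{2v_r}r\bar\sigma\Big| .$$
Comparison in (2.7) gives $|\sigma|\le2K_1$ for $r<\rho$. For $r\ge\rho$, Lemma 6 gives $|\sigma|\le K_1$. Lemma 4 now yields existence, uniqueness and the stated bounds.

Finally, let $R$ be the orthogonal projection onto the span of $re_\theta$. Testing with $re_\theta$ shows that $Rv$ is constant. The bounded solution satisfies the energy equality, so
$$\tfrac d{dt}\|v-Rv\|^2=-4\|Sv\|^2.$$
The embedding $V\subset H$ is compact, because $\|v/r\|\le C\|v\|_{H^1}$. The kernel of $S$ in $V$ is spanned by $re_\theta$. Hence (2.4) improves to $\|v-Rv\|\le C\|Sv\|$, which gives exponential convergence. ∎

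*Proof of Corollary 2.* The domain (1.1) is a funnel with $r_0=1/4$ and $a=\tan\alpha_1+\tan\alpha_2$. The constant $K$ depends only on $r_0$ and on the constant in (3.3) for the normalized measure. The change of variable $z\mapsto z/a$ maps $U$ onto a convex set whose inradius and diameter are comparable to $1$, and it does not increase $|\nabla w|$. So $K$, and hence $c_\Sigma$, can be taken independent of the angles. ∎

## 4. Proof of Theorem 3

Here no boundary condition for the vorticity is available, so we prove a weighted energy estimate instead. Such estimates in strips are due to Zelik; see [AZ]. We put the weight on the stream function, which removes the pressure. The resulting error contains a time derivative, and we control it with Kaplan's Hilbert-transform test function [K].

If $v_0$ is regular, take the $v_0^m$ from the definition. Otherwise take divergence-free $v_0^m\in C_c^\infty$ converging to $v_0$. Constants may depend on $\Sigma$ and $E$, but not on $m$. In case (ii), extend all fields by zero.

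### 4.1. Inequalities on cells

Divide $(2^{-j},2^{1-j})$ into $\lceil2^{(\beta-1)j}\rceil$ equal intervals $I$. A *cell* is $I\times(0,2^{\beta(1-j)})$ in case (i), and $I\times\{|z|<C_*2^{\beta(1-j)}\}$ in case (ii). Both of its sides are comparable to $r^\beta$.

In case (i), let $\bar v$ be the vertical mean of $v_\theta e_\theta$. In case (ii), let $\bar v=0$. Put
$$\tilde v=v-\bar v,\qquad N(v)=v\otimes v-\bar v\otimes\bar v .$$
The vertical Poincaré inequality gives, for every real $k$,
$$\|r^{k-1}\psi\|\lesssim\|r^{k+\beta}b\|,\qquad\|r^kb\|\lesssim\|r^{k+\beta}\nabla b\|,\qquad\|r^k\tilde v\|\lesssim\|r^{k+\beta}\nabla v\| .\tag{4.1}$$
These inequalities also hold on each cell.

On a cell, Ladyzhenskaya's inequality reads $\|f\|_4^2\lesssim r^{-1/2}\|f\|(\|\nabla f\|+r^{-\beta}\|f\|)$. Since $|N|\lesssim|\tilde v|(|\tilde v|+|\bar v|)$, on each cell we get
$$\|N\|^2\lesssim r^{-1}\|\tilde v\|\|\nabla v\|\,\|v\|\big(\|\nabla v\|+r^{-\beta}\|v\|\big)\lesssim r^{-1}\|v\|^2\|\nabla v\|^2 .$$
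Summing over the cells gives, for every $v\in V_m$,
$$\|r^{k+1/2}N(v)\|\lesssim\|v\|\,\|r^k\nabla v\| .\tag{4.2}$$

For $\phi\in V_m$, the zero vertical mean of $\phi_r$ gives $\int\bar v\otimes\bar v:\nabla\phi=\int|\bar v|^2\phi_r/r=0$. The boundary term in (2.2) vanishes in both cases. So, for $\phi=c+\phi_\theta e_\theta$ with $c$ meridional, the equation becomes
$$(v_t,\phi)+(\nabla b,\nabla c)+\int r^2\nabla\sigma\cdot\nabla(\phi_\theta/r)=\int N(v):\nabla\phi .\tag{4.3}$$

Let $W_sb=r^sb+sr^{s-2}\psi e_z$. This is the field with stream function $r^s\psi$, so it belongs to $V_m$. By (4.1),
$$\|r^k(W_sb-r^sb)\|\lesssim\|r^{k+s+\beta-1}b\|,\qquad\|r^k(\nabla W_sb-r^s\nabla b)\|\lesssim\|r^{k+s+\beta-1}\nabla b\| .\tag{4.4}$$

### 4.2. The weighted inequality

Put $G=\|r^{-1}\nabla v\|$ and $Wv=W_{-2}b+r^{-2}v_\theta e_\theta$. We claim that
$$(v_t,Wv)+cG^2\le C\|\nabla v\|^2 .\tag{4.5}$$
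Take $\phi=Wv$ in (4.3). By (4.4), the meridional viscous term is at least $\|r^{-1}\nabla b\|^2-CG\|r^{\beta-2}\nabla v\|$.

The viscous term of the swirl equals $\|\nabla\sigma\|^2-\int\partial_r(\sigma^2)\,dr\,dz$. In case (ii), the last integral vanishes, and $\|\sigma/r\|\lesssim\|\nabla\sigma\|$ by the vertical Poincaré inequality.

In case (i), let $L_j$ be the wall on the left side of $S_j$. The term then equals
$$\|\nabla\sigma\|^2+\sum_{j\le m}\int_{L_j}\sigma^2dz-\int_{r=1}\sigma^2dz .$$
The integral over $r=1$ is at most $C\|\nabla v\|^2$. The wall $L_j$ fills at least half of the left side of $S_j$. Friedrichs' inequality, rescaled from the unit square, therefore gives
$$\int_{S_j}\frac{\sigma^2}{r^2}\lesssim\int_{S_j}|\nabla\sigma|^2+\int_{L_j}\sigma^2dz .$$
So in both cases the swirl term is at least $c(\|\nabla\sigma\|^2+\|\sigma/r\|^2)-C\|\nabla v\|^2$. This controls the swirl part of $G^2$.

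Since $b\cdot\nabla\psi=0$, the nonlinear term is
$$\int v\otimes v:\nabla Wv=\int\Big(-\frac{v_r|v|^2}{r^3}+\frac{8v_rv_z\psi}{r^5}\Big).$$
Here $|v|^2$ may be replaced by $\operatorname{tr}N$, because $v_r$ has zero vertical mean. Also, $v_rv_z$ is an entry of $N$. By (4.1) and (4.2), the term is bounded by
$$C\|r^{-1/2}N\|\,\|r^{-5/2}b\|\le CG\,\|r^{\beta-5/2}\nabla v\| .$$
Because $\beta>3/2$, we have $r^{\beta-2}\le r^{\beta-5/2}\le\delta r^{-1}+C_\delta$ for every $\delta>0$. This proves (4.5).

### 4.3. Integrability of $G^2$ in time

Fix $\tau\in(0,1)$ and $t_1\ge\tau$. Let $\vartheta(t)$ be a cutoff equal to $1$ on $[t_1-\tau/2,t_1]$ and supported in $(t_1-\tau,t_1+1)$, with $|\vartheta'|\le C/\tau$. Constants may now depend on $\tau$, but not on $t_1$. The energy equality and (2.4) bound $\int\|\nabla v\|^2dt$ over the support of $\vartheta$.

Write $[\,\cdot\,]$ for the space-time $L^2$ norm, and put
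$$u=\vartheta b,\qquad\Lambda=|\partial_t|^{1/2},\qquad X^2=\int\vartheta^2G^2dt.$$
For fixed $m$ we have $u\in H^1(\mathbb R;V_m)$ and $X<\infty$. We show that $X\le C$.

We have
$$(v_t,Wv)=\tfrac12\tfrac d{dt}\|v/r\|^2-2\int r^{-4}\psi\,\partial_tv_z.$$
Multiply (4.5) by $\vartheta^2$ and integrate in time. The terms containing $\vartheta'$ are bounded, since $\|v/r\|\lesssim\|\nabla v\|$. Plancherel's theorem in $t$ and (4.1) give
$$X^2\le C+C\Big|\iint r^{-4}\vartheta\psi\,\partial_tu_z\Big|\le C+C\,[r^{(\beta-3)/2}\Lambda u]^2 .$$
Using $\beta>3/2$ again, we get for every $\delta>0$
$$X^2\le C+\delta\,[r^{-3/4}\Lambda u]^2+C_\delta[\Lambda u]^2 .\tag{4.6}$$

Let $\mathcal H$ be the Fourier multiplier $i\operatorname{sgn}$ in time. For $s\in\{0,-3/2\}$, Plancherel's theorem gives
$$\int(u_t,W_s\mathcal Hu)\,dt=\int(\Lambda u,W_s\Lambda u)\,dt.$$
The operator $\mathcal H$ is an isometry that commutes with spatial operations. So (4.1) and (4.4) give
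$$[r^{-s-1}W_s\mathcal Hu]+[r^{-s-1}\nabla W_s\mathcal Hu]\le CX .$$
Test (4.3) with $\vartheta W_s\mathcal Hu$, and use (4.2):
$$\int(\Lambda u,W_s\Lambda u)\,dt\le CX\Big([\vartheta'r^{s+1}b]+\big[\vartheta r^{s+1}(|\nabla b|+|N|)\big]\Big)\le CX\big(1+[\vartheta r^{s+1/2}\nabla v]\big).$$

For $s=0$, this says $[\Lambda u]^2\le CX$. For $s=-3/2$, (4.4) shows that the left side is at least $\frac12[r^{-3/4}\Lambda u]^2-C[\Lambda u]^2$. Hence $[r^{-3/4}\Lambda u]^2\le CX(1+X)$.

Insert both bounds in (4.6) and take $\delta$ small. This gives $X\le C$, and so
$$\int_{t_1-\tau/2}^{t_1}G^2dt\le C .\tag{4.7}$$

### 4.4. Bounds at each time

The right side of (2.5) equals $-\int N(v_t):\nabla v$. By (4.2), it is at most $CG\|v_t\|\|\nabla v_t\|$. With (2.4), this gives
$$\tfrac d{dt}\|v_t\|^2+c\|\nabla v_t\|^2\le C(1+G^2)\|v_t\|^2 .\tag{4.8}$$
Taking $\phi=v_t$ in (4.3) gives $\|v_t\|^2\le CG\|\nabla v_t\|$. Therefore $y=(t-t_1+\tau/2)^2\|v_t\|^2$ satisfies
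$$y'\le C(1+G^2)y+CG^2\qquad\text{on }[t_1-\tau/2,t_1].$$
By (4.7) and Gronwall's inequality, $\|v_t(t_1)\|\le C$.

Next, $\|Wv\|\lesssim G$. The energy equality and (2.4) give $\|\nabla v\|^2\lesssim1+\|v_t\|$. So (4.5) implies $G\le C(1+\|v_t\|)$, with $C$ independent of $\tau$. Thus
$$\sup_{t\ge\tau}\big(\|v_t\|+G\big)\le C .\tag{4.9}$$

For regular data, $\|v_t(0)\|\le\|A_mv_0^m\|+\|v_0^m\|_\infty\|\nabla v_0^m\|$ is bounded. Also, (4.8) gives $\frac d{dt}\|v_t\|^2\le C(1+\|v_t\|^2)^2$. This bounds $\|v_t\|$ on an initial time interval independent of $m$. So for regular data (4.9) holds with $\tau=0$.

### 4.5. Boundedness of $b$

Fix a time at which (4.9) holds, and a point $x_1=(r_1,z_1)\in\Sigma_m$. Put $\lambda=cr_1^\beta$, with $c$ small. The disc $B(x_1,\lambda)$ meets a bounded number of cells. In case (i), it meets at most two sides of the polygon, and these are adjacent.

In this subsection, norms use planar Lebesgue measure. On these cells, (4.9), (4.1) and Sobolev's inequality give
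$$\|\nabla v\|\lesssim r_1^{1/2},\qquad\|v\|\lesssim r_1^{3/2},\qquad\|v_t\|\lesssim r_1^{-1/2},\qquad\|b\|+\lambda^{1/2}\|b\|_4\lesssim\lambda,$$
$$\lambda^{1/2}\|N\|_4\lesssim\lambda^{1/2}\|\tilde v\|_8\|v\|_8\lesssim\|\nabla v\|\big(\lambda\|\nabla v\|+\|v\|\big)\lesssim1 .$$
Put $U(y)=\psi(x_1+\lambda y)/(\lambda r_1)$ for $|y|<1$, so that $\|U\|_{H^2}\lesssim1$. For admissible stream functions $\zeta$ supported in the unit disc, (4.3) becomes
$$\int\frac{r_1}rD^2U:D^2\zeta\,dy=\int\big(F:D^2\zeta+f\cdot D\zeta\big)\,dy,$$
where
$$|F|\lesssim\lambda\Big(|N|+\frac{|b|}r\Big),\qquad|f|\lesssim\lambda^2\Big(|v_t|+\frac{|N|+|\nabla b|}r+\frac{|b|}{r^2}\Big).$$
The bounds above give $\|F\|_{L^4(dy)}+\|f\|_{L^2(dy)}\lesssim1$.

We use Widman's hole-filling argument. Let $e(\rho)$ be the integral of $|D^2U|^2$ over the part of a disc $B_\rho$ inside the domain. In each of the following cases there is an affine function $L$ such that $U-L$ satisfies the essential boundary conditions in $B_{2\rho}$ and
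$$\int_{B_{2\rho}\setminus B_\rho}\big(\rho^{-4}|U-L|^2+\rho^{-2}|D(U-L)|^2\big)\lesssim e(2\rho)-e(\rho).$$

- For an interior disc, take the best affine approximation on the annulus.
- For a half-disc in case (i), take a multiple of the normal coordinate.
- For a disc centred at a corner in case (i), take $L=0$. No nonzero affine function vanishes on both sides.
- For a disc centred on the boundary in case (ii), take $L=0$. The complement of $\Sigma_m$ is connected and unbounded, so each concentric circle meets it. Poincaré's inequality on circles then applies to $U$ and $DU$.

Test with $\zeta=\eta(U-L)$, where $\eta$ is a cutoff between $B_\rho$ and $B_{2\rho}$. This gives
$$e(\rho)\le C\big(e(2\rho)-e(\rho)\big)+C\rho^{1/2}.$$
Hence $e(\rho)\le\frac C{C+1}e(2\rho)+\rho^{1/2}$. Iterate this inequality, comparing a general disc with discs centred at the nearest boundary point and at the nearest corner. We obtain $e(\rho)\lesssim\rho^\nu$ for some $\nu>0$, at all centres in a fixed neighbourhood of $0$. Morrey's lemma gives $|b(x_1)|=|DU(0)|\le C$.

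### 4.6. Boundedness of $v_\theta$

Let $w=|v_\theta|^{p/2}$ with $p\ge2$. Test (2.6) with $|v_\theta|^{p-2}v_\theta/r$. The boundary terms have a favourable sign, except on $r=1$ in case (i). Thus
$$\tfrac d{dt}\|w\|^2+2\|\nabla w\|^2+p\|w/r\|^2\le p\|b\|_\infty\int\frac{w^2}r+p\int_{r=1}w^2dz .$$
By §4.5 and the trace inequality on $S_1$,
$$\tfrac d{dt}\|w\|^2+\|\nabla w\|^2+\|w/r\|^2\le Cp^2\|w\|^2 .$$

Define $q>2$ by $(1+2\beta)(\frac12-\frac1q)=1$. A cell has volume comparable to $r^{1+2\beta}$. Sobolev's inequality on it therefore gives $\|w\|_q\lesssim r^{-1}(\|w\|+r^\beta\|\nabla w\|)$. Summing over the cells,
$$\|w\|_q^2\lesssim\|\nabla w\|^2+\|w/r\|^2.$$
Moser's iteration on time intervals of length $\tau$ now gives $\|v_\theta(t)\|_\infty\le C$ for $t\ge2\tau$. For regular data, the iteration without a time cutoff gives $\|v_\theta(t)\|_\infty\le C\|v_0^m\|_\infty$ for $t\le1$. Lemma 4 completes the proof of Theorem 3. ∎

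## 5. Why the vorticity method fails on sharp terraces

Proposition 2.2 of [Z] (arXiv numbering) concerns $\Sigma_m=\mathcal T_\beta\cap\{r>2^{-m}\}$. For every divergence-free $H^2$ datum satisfying the slip condition, that proposition and its proof assert a finite-energy solution with
$$\Omega\in L^\infty L^2\cap L^2H_0^1,\qquad\partial_z\sigma\in L^\infty L^2,\qquad b,\sigma\in L^\infty\tag{5.1}$$
on bounded time intervals.

**Proposition 9.** Let $m\ge2$. Let $\sigma_0(z)\ge0$ be smooth, nondecreasing and nonconstant, with $\sigma_0'$ supported in $(0,2^{\beta(1-m)})$. Then $v_0=r\sigma_0e_\theta$ satisfies the slip condition on $\Sigma_m$, but no finite-energy solution with this datum satisfies (5.1).

*Proof.* The slip condition holds because $b_0=0$ and $\partial_n\sigma_0=0$.

Assume (5.1). Since $\Omega(0)=0$ and $\partial_z(\sigma^2)\in L^\infty L^2$, the energy estimate for $\Omega$ gives $\|\Omega(t)\|\le Ct$. The equation for $\Omega$ then shows that $\Omega(t)/t\to\partial_z(\sigma_0^2)$ in distributions as $t\to0$.

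By (2.2), $\|\nabla b\|=\|\omega_\theta\|\le Ct$ for almost every $t$. So, along a sequence of times, $\psi(t)/t$ converges weakly to some $\psi_1\in H^2\cap H_0^1$ with
$$-\mathcal L\psi_1=r^2\partial_z(\sigma_0^2)\ge0 .$$
The right side is not identically zero, so $\psi_1>0$. The function $u=\psi_1/\sqrt r$ is then a positive supersolution of $-\partial_r^2-\partial_z^2+\frac3{4r^2}$.

Use polar coordinates $(d,\varphi)$, with $0<\varphi<3\pi/2$, at a re-entrant corner. Since $3/4>2/3$, the function $d^{3/4}\sin(2\varphi/3)$ is a subsolution for small $d$. Hopf's lemma at the ends of a small arc, followed by comparison, gives
$$u\ge c\,d^{3/4}\sin(2\varphi/3).$$
This is impossible, because $u\in H^2\subset C^{0,7/8}$ vanishes at the corner. ∎

This is the mechanism of the Sapondzhyan paradox for hinged plates [NS]. It does not disprove the boundedness asserted in [Z], but it shows that this assertion needs a different proof. The obstruction does not arise in §3, where all corners are convex, or in §4, which does not use the vorticity equation.
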